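\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.30in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The global endpoint Strichartz estimate on $\R\times\T$]
{A short proof of the global endpoint Strichartz estimate on the cylinder $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The global $\ell^8L^4$ estimate on $\R\times\T$}

Let $\T=\R/2\pi\Z$ and $\Delta_\pm=\partial_x^2\pm\partial_y^2$. For a function $u$ of $(t,x,y)\in\R\times\R\times\T$, set
\begin{equation*}
\Vert u\Vert_{\ell^qL^4}^q:=\sum_{\gamma\in\Z}\Big(\int_\gamma^{\gamma+1}\!\int_{\R\times\T}\vert u(t,x,y)\vert^4\,dx\,dy\,dt\Big)^{q/4}.
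\end{equation*}
This note gives an elementary proof of the following inequality.

\begin{theorem}\label{Main}
For either choice of sign and every $f\in L^2(\R\times\T)$,
\begin{equation}\label{Stric}
\Vert e^{it\Delta_\pm}f\Vert_{\ell^8L^4}\le 2\Vert f\Vert_{L^2(\R\times\T)}.
\end{equation}
\end{theorem}

For the Laplacian $\Delta_+$, and with an unspecified constant, this is the main theorem of Barron, Christ and Pausader \cite{BCP}. They also point out that $8$ is the least possible exponent, as one sees from the data $N^{-1/2}e^{-(x/N)^2}$ with $N\to\infty$. These data do not depend on $y$, so the same is true for $\Delta_-$. We make no attempt to optimize the constant in \eqref{Stric}.

The estimate for $\Delta_+$ on a single unit time interval is due to Takaoka and Tzvetkov \cite{TaTz}, whose proof measures thin annuli in $\R\times\Z$. Global estimates of this mixed type, with a loss of derivatives, go back to Hani and Pausader \cite{HaPa} and Barron \cite{Ba}. To reach \eqref{Stric}, the authors of \cite{BCP} expand the eighth power of the norm as an eight-linear form, apply Poisson summation and Schur's test, and decompose the resulting kernel into pairs of shells, where the annulus bound enters again.

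For $\Delta_-$, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW} obtained global estimates with an $\varepsilon$-loss of derivatives at the endpoint. Deng, Fan and Zhao \cite{DFZ} removed the loss on a unit time interval by means of measure estimates for semi-algebraic sets. They state the global bound for $\Delta_-$ as an expectation \cite[Remark 1.2]{DFZ}, and we know of no earlier proof of it.

Our argument uses only Plancherel's theorem, the Cauchy--Schwarz inequality and linear changes of variable. In particular, it assumes neither the local estimate of \cite{TaTz} nor any Strichartz estimate on $\R$. Dualizing the sum over $\gamma$ leaves a four-linear integral over frequency parallelograms whose sides $b$ and $c$ are almost orthogonal. We fix a side, rather than a diagonal, so that the other side ranges over a straight strip instead of an annulus. The point is that, unless a side is horizontal, one can always choose the fixed side so that the number of rows of $\R\times\Z$ to be counted cancels the width of the strip. Parallelograms with a horizontal side reduce to a one-dimensional integral, to which the same method applies.

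Several ingredients have precedents. Band-limited majorants in time are standard. Parallelograms, together with Cauchy--Schwarz along a fixed side, are used on $\T^2$ by Herr and Kwak \cite{HeKw}. The closest earlier argument is that of \cite{DFZ}, where the four-linear kernel is split and the vertices are paired differently on each piece. Our treatment of horizontal sides is a Fourier-side version of viewing the solution as an $L^2_y$-valued wave on $\R$, as Tzvetkov and Visciglia do in \cite{TzVi}. What we add is the splitting \eqref{Dichotomy}, which makes the measure estimates immediate, and the use of an arbitrary $L^2$ weight in the time frequency, which takes care of the sum over $\gamma$.

The method depends on $4$ being an even integer. It therefore does not address the question, raised in \cite{BCP}, of lossless endpoint estimates on higher-dimensional products.

\section{Proof of Theorem \ref{Main}}

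Give $G=\R\times\Z$ the product of Lebesgue measure and counting measure. We write
\begin{equation*}
a=(\xi,k),\qquad b=(\eta,m),\qquad c=(\zeta,n),\qquad \langle b,c\rangle:=\eta\zeta\pm mn,
\end{equation*}
with the same sign as in $\Delta_\pm$. For a function $F\ge0$ on $X=G$ or on $X=\R$, put
\begin{equation*}
A_F(b,c):=\int_X F(a)F(a+b)F(a+c)F(a+b+c)\,da=A_F(c,b),\qquad b,c\in X.
\end{equation*}

Let $\widehat f$ be the unitary Fourier transform of $f$. By homogeneity, density and Fatou's lemma, it is enough to treat $\widehat f\in C_c(G)$ with $\Vert\widehat f\Vert_2=1$. The solution is
\begin{equation*}
u(t,z)=\frac1{2\pi}\int_G\widehat f(a)\,e^{i(a\cdot z-t\langle a,a\rangle)}\,da,\qquad z=(x,y).
\end{equation*}
Apply Plancherel's theorem to $\vert u(t)\vert^2$ and expand the square, calling the second variable of integration $a+c$:
\begin{equation}\label{Expand}
\begin{split}
h(t):=\Vert u(t)\Vert_{L^4(\R\times\T)}^4
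&=\frac1{4\pi^2}\int_G\Big\vert\int_G\widehat f(a+b)\overline{\widehat f(a)}\,e^{-2it\langle a,b\rangle}\,da\Big\vert^2db\\
&=\frac1{4\pi^2}\int_{G^3}\overline{\widehat f(a)}\,\widehat f(a+b)\,\widehat f(a+c)\,\overline{\widehat f(a+b+c)}\;e^{2it\langle b,c\rangle}\,da\,db\,dc.
\end{split}
\end{equation}
The inequality \eqref{Stric} says that the numbers $J_\gamma:=\int_\gamma^{\gamma+1}h(t)\,dt$ have $\ell^2$ norm at most $16$. By duality, we must show that $\sum_\gamma\lambda_\gamma J_\gamma\le16$ for every finitely supported sequence $\lambda_\gamma\ge0$ with $\sum_\gamma\lambda_\gamma^2=1$.

The Fej\'er kernel $\phi(t)=\big(\frac{\sin(t/2)}{t/2}\big)^2$ is nonnegative and integrable, is at least $\frac12$ on $[0,1]$, and satisfies $\int\phi(t)e^{it\tau}dt=2\pi(1-\vert\tau\vert)_+$. Hence \eqref{Expand} gives, with $F=\vert\widehat f\vert$,
\begin{equation}\label{Dual}
\sum_\gamma\lambda_\gamma J_\gamma\le2\int_\R\sum_\gamma\lambda_\gamma\phi(t-\gamma)\,h(t)\,dt\le\frac1\pi\int_{G^2}W(2\langle b,c\rangle)A_F(b,c)\,db\,dc,
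\end{equation}
where
\begin{equation*}
W(\tau):=(1-\vert\tau\vert)_+\Big\vert\sum_\gamma\lambda_\gamma e^{i\gamma\tau}\Big\vert.
\end{equation*}
Parseval's identity on $[-\pi,\pi]$ shows that $\Vert W\Vert_2\le\sqrt{2\pi}$. The next lemma then bounds \eqref{Dual} by $10\sqrt{2\pi}/\pi<16$, which proves the theorem.

\begin{lemma}\label{FormLem}
Let $F\ge0$ with $\Vert F\Vert_{L^2(G)}=1$, and let $W\ge0$ be continuous and supported in $[-1,1]$. Then
\begin{equation*}
I:=\int_{G^2}W(2\langle b,c\rangle)A_F(b,c)\,db\,dc\le10\Vert W\Vert_2.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that the integrand is nonzero and that $mn\ne0$. Then $\vert\eta\zeta\pm mn\vert\le\frac12$ and $\vert mn\vert\ge1$, so $\vert mn\vert\le2\vert\eta\zeta\vert$. Consequently
\begin{equation}\label{Dichotomy}
0<\vert n\vert\le2\vert\eta\vert\qquad\text{or}\qquad0<\vert m\vert\le2\vert\zeta\vert.
\end{equation}
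The integrand is symmetric in $b$ and $c$. Therefore $I\le2I_1+2I_0$, where $I_1$ is the integral over $\{0<\vert n\vert\le2\vert\eta\vert\}$ and $I_0$ is the integral over $\{n=0\}$.

Lemma \ref{CSLem} below on $G$, followed by \eqref{Strip1}, gives
\begin{equation*}
I_1\le2\Vert W\Vert_1\le2\sqrt2\,\Vert W\Vert_2.
\end{equation*}

For $I_0$, let $g(\xi):=\Vert F(\xi,\cdot)\Vert_{\ell^2(\Z)}$, so that $\Vert g\Vert_{L^2(\R)}=1$. Put $k'=k+m$ and use Cauchy--Schwarz in $k$ and in $k'$:
\begin{equation*}
\begin{split}
\sum_mA_F\big((\eta,m),(\zeta,0)\big)&=\int_\R\Big(\sum_kF(\xi,k)F(\xi+\zeta,k)\Big)\Big(\sum_{k'}F(\xi+\eta,k')F(\xi+\eta+\zeta,k')\Big)d\xi\\
&\le A_g(\eta,\zeta).
\end{split}
\end{equation*}
When $n=0$, the weight $W(2\langle b,c\rangle)=W(2\eta\zeta)$ does not depend on $m$. Symmetry in $\eta$ and $\zeta$, Lemma \ref{CSLem} on $\R$, and \eqref{Strip2} now give
\begin{equation*}
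I_0\le\int_{\R^2}W(2\eta\zeta)A_g(\eta,\zeta)\,d\eta\,d\zeta=2\int_{\vert\zeta\vert\le\vert\eta\vert}W(2\eta\zeta)A_g(\eta,\zeta)\,d\eta\,d\zeta\le2\Vert W\Vert_2.
\end{equation*}
Altogether $I\le(4\sqrt2+4)\Vert W\Vert_2\le10\Vert W\Vert_2$.
\end{proof}

Both cases relied on the following form of the Cauchy--Schwarz inequality.

\begin{lemma}\label{CSLem}
Let $X$ be $G$ or $\R$, let $F\ge0$ with $\Vert F\Vert_{L^2(X)}=1$, and let $K\ge0$ be measurable on $X^2$. Then
\begin{equation*}
\int_{X^2}K(b,c)A_F(b,c)\,db\,dc\le\esssup_{b\in X}\int_XK(b,c)\,dc.
\end{equation*}
\end{lemma}

\begin{proof}
The quantity $A_F(b,c)$ is the inner product of $F(\cdot)F(\cdot+b)$ with its translate by $c$. Hence $A_F(b,c)\le P(b):=\int_XF(a)^2F(a+b)^2\,da$. Integrate first in $c$, and then use $\int_XP(b)\,db=1$.
\end{proof}

\section{On strips in $\R\times\Z$}

It remains to record the two integrals in $c=(\zeta,n)$ that were used above.

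\begin{lemma}\label{StripLem}
Let $W$ be as in Lemma \ref{FormLem}. For all $\eta\ne0$ and $m\in\Z$,
\begin{align}
\sum_{0<\vert n\vert\le2\vert\eta\vert}\int_\R W(2\eta\zeta\pm2mn)\,d\zeta&\le2\Vert W\Vert_1,\label{Strip1}\\
\int_{\vert\zeta\vert\le\vert\eta\vert}W(2\eta\zeta)\,d\zeta&\le\Vert W\Vert_2.\label{Strip2}
\end{align}
\end{lemma}

\begin{proof}
The sum in \eqref{Strip1} has at most $4\vert\eta\vert$ terms, and each equals $\Vert W\Vert_1/(2\vert\eta\vert)$. By Cauchy--Schwarz, the integral in \eqref{Strip2} is at most $(2\vert\eta\vert)^{1/2}\cdot(2\vert\eta\vert)^{-1/2}\Vert W\Vert_2$.
\end{proof}

\end{document}
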